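# A short proof of uniform large deviations for stochastic reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salins proved that small-noise reaction–diffusion systems with a monotone-plus-Lipschitz reaction term satisfy a large deviations principle uniformly over bounded sets of initial data. He also proved uniformity over all initial data when the noise coefficient is bounded or the reaction term is sufficiently dissipative. We give one short proof of all three results, including well-posedness. It uses no variational representation or Laplace principle, and it constructs no controlled stochastic equation. It yields bounds valid at each noise level, in which the initial datum enters the error only through the unperturbed deterministic equation.

## 1. Setting and results

### 1.1 The equation

Fix $T>0$ and a bounded open set $\mathcal O\subset\mathbb R^d$ with smooth boundary. For $0<\varepsilon\le1$ consider the system

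$$\partial_tX_i=\mathcal A_iX_i+f_i(t,\xi,X)+\sqrt\varepsilon\sum_{n=1}^r\sigma_{in}(t,\xi,X)\,\dot w_n,\qquad i=1,\dots,r,$$

with zero boundary values and $X(0)=x$.

We regard $\mathbb R^r$-valued functions on $\mathcal O$ as real functions of $a\in U=\mathcal O\times\{1,\dots,r\}$. Let $E=C_0(U)$, with the supremum norm $|\cdot|_\infty$, and let $E_T=C([0,T];E)$. Write $\|\psi\|_t=\sup_{s\le t}|\psi(s)|_\infty$ and $\|\psi\|=\|\psi\|_T$. Vectors and matrices are normed by their largest entry in absolute value. We assume the following throughout.

**(H1)** Each $\mathcal A_i$ is a uniformly elliptic second-order operator. It has symmetric $C^1(\bar{\mathcal O})$ principal coefficients, $C(\bar{\mathcal O})$ first-order coefficients, and no zeroth-order term.

**(H2)** The coefficients are Borel, and $f_i(t,\xi,y)=g_i(t,\xi,y_i)+h_i(t,\xi,y)$. Each $g_i$ is continuous and nonincreasing in $y_i$, and is bounded on bounded sets. The maps $h$ and $\sigma$ are $L$-Lipschitz in $y$ and are bounded by $L$ at $y=0$.

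**(H3)** The noise is $w=\sum_j\lambda_je_jW_j$. Here $W=(W_j)$ is a sequence of independent Brownian motions, $(e_j)\subset E$ is an orthonormal basis of $L^2(U)$, and $\lambda_j\ge0$. For some $\rho\in[2,\infty]$,

$$\sum_j\lambda_j^\rho|e_j|_\infty^2<\infty\quad\Big(\text{read }\sup_j\lambda_j<\infty\text{ if }\rho=\infty\Big),\qquad \eta:=\frac d2\Big(1-\frac2\rho\Big)<1 .$$

We use (H1) only through a classical linear fact. The operators $\mathcal A_i$ generate a strongly continuous semigroup $S(t)$ on $E$, given by a kernel $G_t$ with

$$0\le G_t(a,a')\le Ct^{-d/2},\qquad \int_UG_t(a,a')\,da'\le1\qquad(0<t\le T).\tag{1}$$

See [10, §3.1] for the semigroup. For the kernel bound, write $\mathcal A_i$ in divergence form and see [7].

Let $H=L^2([0,T];\ell^2)$. For a function $k(s,a)$, a matrix field $\Sigma(s,\xi)$ and $u\in H$, put

$$Jk(t)=\int_0^tS(t-s)k(s)\,ds,\qquad K_{t,a}(s)=\big(\lambda_j\,S(t-s)[\Sigma(s)e_j](a)\big)_j,$$

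$$\Gamma_\Sigma u(t,a)=\int_0^t\langle K_{t,a}(s),u(s)\rangle\,ds,\qquad Z_\Sigma(t,a)=\int_0^t\langle K_{t,a}(s),dW(s)\rangle .$$

Write $Sx$ for the path $t\mapsto S(t)x$. Write $f(\psi)$ for $(t,\xi)\mapsto f(t,\xi,\psi(t,\xi))$, and likewise for $g$, $h$ and $\sigma$. The mild solution $X=X_x^\varepsilon$ and the skeleton $\varphi^u=\varphi_x^u$ are the $E_T$-valued solutions of

$$X=Sx+Jf(X)+\sqrt\varepsilon\,Z_{\sigma(X)},\qquad \varphi^u=Sx+Jf(\varphi^u)+\Gamma_{\sigma(\varphi^u)}u .\tag{2}$$

Lemma 5 shows that they exist and are unique. In particular $\varphi^0_x$ solves the unperturbed equation. Set

$$I_x(\varphi)=\inf\{\tfrac12|u|_H^2:\varphi^u_x=\varphi\},\qquad\Phi_x(s)=\{\varphi\in E_T:I_x(\varphi)\le s\}.$$

The *uniform large deviations principle* (ULDP) over $D\subset E$ says that, for all $\delta>0$ and $s_0\ge0$,

$$\liminf_{\varepsilon\to0}\ \inf_{x\in D}\ \inf_{\varphi\in\Phi_x(s_0)}\Big(\varepsilon\log\mathbb P(\|X^\varepsilon_x-\varphi\|<\delta)+I_x(\varphi)\Big)\ge0,$$

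$$\limsup_{\varepsilon\to0}\ \sup_{x\in D}\ \sup_{0\le s\le s_0}\Big(\varepsilon\log\mathbb P(\operatorname{dist}(X^\varepsilon_x,\Phi_x(s))\ge\delta)+s\Big)\le0 .$$

### 1.2 Results

**Theorem 1** (Salins [13, Theorems 4.1–4.3]). *The ULDP holds over $D$ in each of the following cases.*

*(a) $D$ is bounded.*

*(b) $D=E$ and $\sigma$ is bounded.*

*(c) $D=E$, and for some $m>1$, $\mu>0$, $c_0>0$ and $0\le\nu<\frac12(m-1)(1-\eta)$,*

$$g_i(t,\xi,y_i)\operatorname{sgn}y_i\le-\mu|y_i|^m\ \text{ for }|y_i|>c_0,\qquad|\sigma(t,\xi,y)|\le L(1+|y|)^\nu .$$

This statement contains the theorems of [13] in full. There, $\eta$ is replaced by $\beta(1-2/\rho)$, where $\sum_k\alpha_k^{-\beta}|\chi_k|_\infty^2<\infty$ for the normalized Dirichlet eigenpairs $(\alpha_k,\chi_k)$ of the divergence-form principal part of $-\mathcal A_i$. We have $|\chi_k|_\infty^2\ge1/|\mathcal O|$. The min–max principle, applied with a cube inside $\mathcal O$, gives $\alpha_k\le Ck^{2/d}$. Hence $\beta>d/2$, and the conditions of [13] imply ours. Measurability and local boundedness of $g$ are implicit in [13], where they are used in the proof of Theorem 6.1. The rate functions agree under the isometry $u\mapsto\sum_ju_je_j$.

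We deduce Theorem 1 from a stronger estimate.

**Theorem 2.** *The sets $\Phi_x(s)$ are compact. Fix $0\le\theta<(1-\eta)/2$ and $s_0\ge0$, and put*

$$\kappa(x)=\sup_{0<t\le T}t^\theta\,|\sigma(\varphi_x^0)(t)|_\infty .$$

*There is a constant $C_*$ such that for all $x\in E$, $0<\varepsilon\le1$, $\varphi\in\Phi_x(s_0)$ and $0\le s\le s_0$,*

$$\mathbb P\big(\|X_x^\varepsilon-\varphi\|\le C_*\kappa(x)\sqrt\varepsilon\,\big)\ge\tfrac12e^{-I_x(\varphi)/\varepsilon},\tag{3}$$

$$\mathbb P\big(\operatorname{dist}(X_x^\varepsilon,\Phi_x(s))>C_*\kappa(x)\sqrt\varepsilon\,\big)\le e^{-s/\varepsilon}.\tag{4}$$

### 1.3 Previous work and what is new

Cerrai and Röckner [4] proved uniformity over bounded sets for locally Lipschitz reaction terms of polynomial growth. The only proof of Theorem 1 that I know is Salins's [13]. It verifies the criterion of [12, Theorem 2.13]. That criterion rests on the Budhiraja–Dupuis variational representation [2] and on the equivalence of the ULDP with an equicontinuous uniform Laplace principle. The recent results of Salins–Theewis [14] and Wang–Yang [15] on related equations use the same criterion.

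The present proof is simpler in four ways.

1. **The abstract theory is replaced by one short lemma.** Lemma 1 bounds probabilities directly. We study the original solution under equivalent measures, so no controlled stochastic equation has to be solved.
2. **One stochastic estimate replaces three.** Cases (a)–(c) differ only in a bound for the deterministic solution $\varphi^0_x$. Superlinear dissipativity is never applied to an equation with noise or control.
3. **Mild solutions are never differentiated.** Lemma 3 is a maximum principle read off from the semigroup identity. It replaces the reduction to strongly differentiable solutions. It also gives existence without Hölder estimates or a compactness argument.
4. **The linear theory is just (1).** We need no eigenfunction expansion, Sobolev embedding or perturbation argument for the first-order terms. The bound on the control term follows from the bound on the noise term by Itô's isometry.

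Apart from (1), we quote only textbook stochastic calculus [6]: the Burkholder–Davis–Gundy (BDG) inequality, the stochastic Fubini theorem, Girsanov's theorem and martingale representation.

Several ideas are borrowed. The globally Lipschitz solution map, the comparison with a skeleton driven by a random control, and the use of the profile $t^{-1/(m-1)}$ come from [12, 13]. An estimate like Lemma 4 appears for reflected equations in [11]. The stochastic part of Lemma 2 uses the Da Prato–Kwapień–Zabczyk factorization [6] and a Hölder step from [3, 13]. The drift in Lemma 1(ii) is a stopped Föllmer drift [8, 9].

To my knowledge Theorem 2 is new for these equations. For Gaussian measures, (3) and (4) follow from the Cameron–Martin formula and Borell's inequality [1]. For finite-dimensional Lipschitz equations, Criens, Hartmann and Kupper [5] obtain errors of order $\sqrt\varepsilon$ from a variational formula.

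**Convention.** Fix $\theta$ as in Theorem 2. Constants $C$ may depend on the data in (H1)–(H3), on $T$, $\theta$ and the exponents chosen below, and on a bound $N$ for the controls. They never depend on $x$ or $\varepsilon$.

## 2. A change-of-measure lemma

Let $(\mathcal F_t)$ be the completed filtration of $W$. For $R\ge0$, let $\mathcal P_R$ be the set of predictable $\ell^2$-valued processes $\vartheta$ with $|\vartheta|_H\le R$. For $\vartheta\in\mathcal P_R$ define an equivalent probability measure by

$$\frac{d\mathbb P_\vartheta}{d\mathbb P}=\exp\Big(\int_0^T\langle\vartheta,dW\rangle-\tfrac12|\vartheta|_H^2\Big).$$

This density has second moment at most $e^{R^2}$. By Girsanov's theorem, $B=W-\int_0^\cdot\vartheta\,ds$ is a sequence of independent $(\mathcal F_t)$-Brownian motions under $\mathbb P_\vartheta$.

**Lemma 1.** *Let $A\in\mathcal F_T$ and $R\ge0$.*

*(i) If $\mathbb P_\vartheta(A)\ge\frac34$ for some $\vartheta\in\mathcal P_R$, then $\mathbb P(A)\ge\frac12e^{-R^2/2-2R}$.*

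*(ii) If $\mathbb P_\vartheta(A)\le\frac14$ for all $\vartheta\in\mathcal P_R$, then $\mathbb P(A)\le e^{-R^2/2+2R}$.*

*Proof.* For $\vartheta\in\mathcal P_R$ let $Y=\int_0^T\langle\vartheta,dB\rangle$. The density equals $\exp(Y+\frac12|\vartheta|_H^2)$, and $\mathbb P_\vartheta(|Y|>2R)\le\frac14$ by Chebyshev's inequality.

(i) We have $\mathbb P(A)\ge e^{-R^2/2-2R}\,\mathbb P_\vartheta(A\cap\{|Y|\le2R\})$, and the last probability is at least $\frac12$.

(ii) Assume $\mathbb P(A)>0$. The martingale

$$M_t=\frac12+\frac{\mathbb P(A\mid\mathcal F_t)}{2\,\mathbb P(A)}$$

satisfies $M_0=1$ and $\frac12\le M_t\le1/\mathbb P(A)$. By martingale representation, $dM=M\langle\zeta,dW\rangle$ for a predictable $\zeta$ with $\mathbb E|\zeta|_H^2<\infty$. Put

$$\tau=T\wedge\inf\Big\{t:\int_0^t|\zeta|_{\ell^2}^2\,ds\ge R^2\Big\},\qquad\vartheta=\zeta\mathbf 1_{[0,\tau]} .$$

Then $\vartheta\in\mathcal P_R$ and $d\mathbb P_\vartheta/d\mathbb P=M_\tau$. On $A^c\cap\{\tau=T\}$ this density equals $\frac12$, so

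$$\mathbb P_\vartheta(\tau=T)\le\mathbb P_\vartheta(A)+\tfrac12\mathbb P(A^c)<\tfrac34 .$$

Hence the event $\{\tau<T,\ |Y|\le2R\}$ has positive probability. On it $|\vartheta|_H=R$, and so $1/\mathbb P(A)\ge M_\tau\ge e^{R^2/2-2R}$. ∎

## 3. Convolutions

By (1) and Jensen's inequality, $|S(t)k|_\infty\le Ct^{-d/(2p)}|k|_{L^p(U)}$ for $p\ge1$. For $0<\alpha\le1$ let $J_\alpha k(t)=\int_0^t(t-s)^{\alpha-1}S(t-s)k(s)\,ds$. If $\alpha p>1+d/2$, Hölder's inequality gives

$$\|J_\alpha k\|_t^p\le C\int_0^t|k(s)|_{L^p(U)}^p\,ds .\tag{5}$$

By strong continuity, $J_\alpha$ maps $E_T$ into itself. By (5) and density, it maps $L^p([0,T]\times U)$ into $E_T$. In particular $Jk=J_1k\in E_T$ for every bounded Borel $k$.

From now on fix $0<\alpha<\frac12(1-\eta)-\theta$ and any $p>(1+d/2)/\alpha$. Note that $p>2$.

**Lemma 2.** *Let $\Sigma$ be a predictable matrix field with $|\Sigma(s)|_\infty\le s^{-\theta}\Lambda_s$, where $\Lambda$ is a nondecreasing process and $\mathbb E\Lambda_T^p<\infty$. Then $Z_\Sigma$ has an $E_T$-valued version, and*

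$$\mathbb E\|Z_\Sigma\|_t^p\le C\int_0^t\mathbb E\Lambda_s^p\,ds .\tag{6}$$

*This holds with the same constant on every filtered probability space. If $\Sigma$ and $\Lambda$ are deterministic, then $\Gamma_\Sigma:H\to E_T$ is compact, and*

$$\|\Gamma_\Sigma u\|_t^p\le C|u|_H^p\int_0^t\Lambda_s^p\,ds .\tag{7}$$

*Proof.* Let $c_j=S(t-s)[\Sigma(s)e_j](a)$. These are the Fourier coefficients of $\Sigma(s)^{\top}G_{t-s}(a,\cdot)$. By (1) and Parseval's identity,

$$|c_j|\le C|\Sigma(s)|_\infty|e_j|_\infty,\qquad\sum_jc_j^2\le C(t-s)^{-d/2}|\Sigma(s)|_\infty^2 .$$

Hölder's inequality and (H3) give

$$|K_{t,a}(s)|_{\ell^2}^2\le\Big(\sum_j\lambda_j^\rho c_j^2\Big)^{2/\rho}\Big(\sum_jc_j^2\Big)^{1-2/\rho}\le C(t-s)^{-\eta}s^{-2\theta}\Lambda_s^2 .$$

For $\rho=\infty$, read the first factor as $\sup_j\lambda_j^2$.

Let $V(t,a)=\int_0^t(t-s)^{-\alpha}\langle K_{t,a}(s),dW(s)\rangle$, in a jointly measurable version. Since $2\alpha+\eta+2\theta<1$, the integral $\int_0^t(t-s)^{-2\alpha-\eta}s^{-2\theta}ds$ is bounded for $t\le T$. So BDG gives

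$$\mathbb E|V(t,a)|^p\le C\,\mathbb E\Lambda_t^p .$$

This bound justifies the stochastic Fubini theorem for the finite measure $(t-s)^{\alpha-1}G_{t-s}(a,a')\,da'\,ds$. Using the semigroup property and $\int_{s'}^t(t-s)^{\alpha-1}(s-s')^{-\alpha}ds=\pi/\sin\pi\alpha$, we obtain

$$Z_\Sigma(t,a)=\frac{\sin\pi\alpha}{\pi}\,J_\alpha V(t,a)\quad\text{a.s., for each }(t,a).$$

The right side is $E_T$-valued, and (5) gives (6).

For deterministic $\Sigma$, Itô's isometry shows that

$$\Gamma_\Sigma u=\mathbb E\Big[Z_\Sigma\int_0^T\langle u,dW\rangle\Big].$$

Thus $\Gamma_\Sigma u\in E_T$ and $\|\Gamma_\Sigma u\|_t\le|u|_H(\mathbb E\|Z_\Sigma\|_t^2)^{1/2}$, which gives (7). Now approximate $Z_\Sigma$ in $L^2(\Omega;E_T)$ by random variables with finitely many values. The same formula shows that $\Gamma_\Sigma$ is a norm limit of finite-rank operators, so it is compact. ∎

## 4. The maximum principle and well-posedness

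**Lemma 3.** *Let $v=Sx+Jk$, with $x\in E$ and $k$ bounded and Borel. Let $b$ be positive and $C^1$ on $(0,T]$, with $|v(t)|_\infty<b(t)$ for small $t>0$. Suppose that*

$$\limsup_{t\uparrow t_0,\ a\to a_0}k(t,a)\operatorname{sgn}v(t,a)<b'(t_0)$$

*whenever $|v(t_0,a_0)|=|v(t_0)|_\infty=b(t_0)$. Then $|v(t)|_\infty<b(t)$ on $(0,T]$.*

*Proof.* Otherwise let $t_0$ be the first time with $|v(t_0)|_\infty=b(t_0)$. After a change of sign, $v(t_0,a_0)=b(t_0)$ for some $a_0\in U$. Let $\ell$ be the above limsup at this point.

The measures $G_s(a_0,\cdot)$ have mass at most one. Strong continuity, applied to a bump function, shows that the mass they give to any neighbourhood of $a_0$ tends to one as $s\downarrow0$. Therefore $\limsup_{s\downarrow0}S(s)[k(t_0-s)](a_0)\le\ell$. As $\delta\downarrow0$, the semigroup property gives

$$b(t_0)=S(\delta)[v(t_0-\delta)](a_0)+\int_0^\delta S(s)[k(t_0-s)](a_0)\,ds\le b(t_0-\delta)+\ell\delta+o(\delta).$$

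So $b'(t_0)\le\ell$, a contradiction. ∎

Let $c\ge0$. Apply the lemma on $[0,t]$ with $b(s)=c+\delta(1+s)$, and let $\delta\downarrow0$. This gives the following special case:

$$\text{if }v=Jk,\text{ and }kv\le0\text{ at all points of }[0,t]\times U\text{ where }|v|>c,\text{ then }\|v\|_t\le c.\tag{8}$$

**Lemma 4.** *For each $z\in E_T$, the equation $\psi=Jg(\psi)+z$ has a unique solution $\mathcal Mz\in E_T$. Moreover, $\|\mathcal Mz-\mathcal M\bar z\|_t\le2\|z-\bar z\|_t$.*

*Proof.* Let $\psi,\bar\psi$ be solutions for $z,\bar z$, and put

$$v=(\psi-\bar\psi)-(z-\bar z)=J\big(g(\psi)-g(\bar\psi)\big).$$

At points of $[0,t]\times U$ where $|v|>\|z-\bar z\|_t$, the difference $\psi-\bar\psi$ has the sign of $v$. Since $g$ is nonincreasing, (8) gives $\|v\|_t\le\|z-\bar z\|_t$. This proves the estimate and uniqueness.

For existence, first let $g$ be bounded. Suppressing $(t,a)$, put $g_n(y)=n\int_y^{y+1/n}g(y')\,dy'$. Then $g_n$ is Lipschitz in $y$, and $g(y+1/n)\le g_n(y)\le g(y)$. Picard iteration gives a solution of $\psi_n=Jg_n(\psi_n)+z$. Wherever $\psi_n-\psi_l>1/l$,

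$$g_n(\psi_n)\le g(\psi_n)\le g(\psi_l+1/l)\le g_l(\psi_l).$$

The same holds with $n$ and $l$ exchanged, so (8) gives $\|\psi_n-\psi_l\|\le\max(1/n,1/l)$. Thus $\psi_n$ converges in $E_T$. The limit solves the equation, by continuity of $g$ and dominated convergence.

For general $g$, let $R=2\|z+Jg(0)\|$ and solve the equation with the bounded function $y\mapsto g((-R)\vee(y\wedge R))$. The zero function solves this truncated equation with forcing $-Jg(0)$. The estimate already proved then gives $\|\psi\|\le R$, so $\psi$ solves the original equation. ∎

**Lemma 5.** *For $|u|_H\le N$ and $z\in E_T$, the equation $\psi=Jf(\psi)+\Gamma_{\sigma(\psi)}u+z$ has a unique solution $\Psi^u(z)\in E_T$, and*

$$\|\Psi^u(z)-\Psi^u(\bar z)\|_t\le C\|z-\bar z\|_t .\tag{9}$$

*In particular $\varphi_x^u=\Psi^u(Sx)$. The stochastic equation in (2) has a unique adapted $E_T$-valued solution $X$. It is adapted to the filtration of $W$, and $\|X\|$ has moments of all orders.*

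*Proof.* The first equation is the fixed-point problem for $\mathcal K_z\psi=\mathcal M(Jh(\psi)+\Gamma_{\sigma(\psi)}u+z)$. Apply Lemma 4, (5), and (7) with $\Lambda_s=LT^\theta\|\psi-\bar\psi\|_s$. This gives

$$\|\mathcal K_z\psi-\mathcal K_{\bar z}\bar\psi\|_t^p\le C\|z-\bar z\|_t^p+C\int_0^t\|\psi-\bar\psi\|_s^p\,ds .$$

So a power of $\mathcal K_z$ is a contraction, and Gronwall's lemma gives (9).

The stochastic equation is the fixed-point problem for $\mathcal KX=\mathcal M(Sx+Jh(X)+\sqrt\varepsilon Z_{\sigma(X)})$. By Lemma 4, the restriction of $\mathcal Mz$ to $[0,t]$ is a Lipschitz function of the restriction of $z$. So $\mathcal K$ preserves the adapted elements of $L^p(\Omega;E_T)$. With (6) in place of (7),

$$\mathbb E\|\mathcal KX-\mathcal K\bar X\|_t^p\le C\int_0^t\mathbb E\|X-\bar X\|_s^p\,ds .$$

The Picard iterates started at $0$ are adapted to the filtration of $W$, and they converge in $L^p$ for every large $p$. Uniqueness follows from the same estimate and Gronwall's lemma, after stopping when either solution leaves a large ball. ∎

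## 5. Proof of Theorem 2

Fix $x$ and write $\kappa=\kappa(x)$, which is finite.

**Step 1: the skeleton.** Let $|u|_H,|\bar u|_H\le N$. Equation (2) for $\varphi^{\bar u}$ says that $\varphi^{\bar u}=\Psi^u\big(Sx+\Gamma_{\sigma(\varphi^{\bar u})}(\bar u-u)\big)$. By (9),

$$\|\varphi^u-\varphi^{\bar u}\|\le C\|\Gamma_{\sigma(\varphi^{\bar u})}(u-\bar u)\|.\tag{10}$$

The operator on the right is compact. So $u_n\rightharpoonup\bar u$ in $H$ implies $\varphi^{u_n}\to\varphi^{\bar u}$. Closed balls of $H$ are weakly sequentially compact. Hence the infimum defining $I_x$ is attained when it is finite, and $\Phi_x(s)=\{\varphi^u:|u|_H\le\sqrt{2s}\}$ is compact.

From now on let $N=\sqrt{2s_0}+4$. Taking $\bar u=0$ in (10) and $\Lambda=\kappa$ in (7) gives $\|\varphi^u-\varphi^0\|\le C\kappa$. Since $\sigma$ is Lipschitz,

$$t^\theta|\sigma(\varphi^u)(t)|_\infty\le C\kappa\qquad\text{for all }|u|_H\le N.\tag{11}$$

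Using (11) for $\bar u$ in (10) and (7), we get a constant $C_1$ with

$$\|\varphi^u-\varphi^{\bar u}\|\le C_1\kappa\,|u-\bar u|_H .\tag{12}$$

**Step 2: the solution under a change of measure.** Let $u\in\mathcal P_N$ and $\mathbb Q=\mathbb P_{u/\sqrt\varepsilon}$. The skeleton $\varphi^u$ is defined path by path, and it is measurable by (12).

Let $Z$ be the stochastic convolution of $\sigma(X)$ against the $\mathbb Q$-Brownian motions $B=W-\varepsilon^{-1/2}\int_0^\cdot u\,ds$. The density of $\mathbb Q$ is square integrable, so $\mathbb E_{\mathbb Q}\|X\|^p<\infty$. By (6), $\mathbb E_{\mathbb Q}\|Z\|^p<\infty$.

Since $\sqrt\varepsilon\,dW=u\,dt+\sqrt\varepsilon\,dB$,

$$\sqrt\varepsilon Z_{\sigma(X)}=\Gamma_{\sigma(X)}u+\sqrt\varepsilon Z .$$

This holds almost surely at each $(t,a)$, and hence almost surely in $E_T$ by continuity. Therefore $X=\Psi^u(Sx+\sqrt\varepsilon Z)$, and (9) gives

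$$\|X-\varphi^u\|_t\le C\sqrt\varepsilon\,\|Z\|_t .\tag{13}$$

By (11) and (13), $t^\theta|\sigma(X)(t)|_\infty\le C(\kappa+\|Z\|_t)$. Applying (6) under $\mathbb Q$, we find

$$\mathbb E_{\mathbb Q}\|Z\|_t^p\le C\int_0^t\big(\kappa^p+\mathbb E_{\mathbb Q}\|Z\|_s^p\big)\,ds .$$

Gronwall's lemma gives $\mathbb E_{\mathbb Q}\|Z\|^p\le C\kappa^p$. After enlarging $C_1$, Markov's inequality and (13) yield

$$\mathbb P_{u/\sqrt\varepsilon}\big(\|X-\varphi^u\|>C_1\kappa\sqrt\varepsilon\,\big)\le\tfrac14\qquad\text{for all }u\in\mathcal P_N .\tag{14}$$

If $\kappa=0$, then $Z=0$ and (14) still holds. Set $C_*=5C_1$.

**Step 3: the lower bound.** Write $\varphi=\varphi^{\bar u}$ with $\frac12|\bar u|_H^2=I_x(\varphi)$. Let $u$ be the projection of $\bar u$ onto the centred ball of radius $(|\bar u|_H-2\sqrt\varepsilon)^+$, and let $R=|u|_H/\sqrt\varepsilon$.

Since $|u-\bar u|_H\le2\sqrt\varepsilon$, (12) and (14) show that the event in (3) has $\mathbb P_{u/\sqrt\varepsilon}$-probability at least $\frac34$. Either $R=0$ or $\frac12(R+2)^2=I_x(\varphi)/\varepsilon$. In both cases $R^2/2+2R\le I_x(\varphi)/\varepsilon$. Lemma 1(i) gives (3).

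**Step 4: the upper bound.** Let $A$ be the event in (4), and let $R=\sqrt{2s/\varepsilon}+4$. Take any $\vartheta\in\mathcal P_R$ and put $u=\sqrt\varepsilon\,\vartheta\in\mathcal P_N$.

Each realization of $u$ lies within $4\sqrt\varepsilon$ of the centred ball of radius $\sqrt{2s}$. By (12), $\operatorname{dist}(\varphi^u,\Phi_x(s))\le4C_1\kappa\sqrt\varepsilon$. So (14) gives $\mathbb P_\vartheta(A)\le\frac14$. Since $R^2/2-2R\ge\frac12(R-4)^2=s/\varepsilon$, Lemma 1(ii) gives (4). ∎

## 6. Proof of Theorem 1

Suppose that $\kappa$ is bounded on $D$ for some admissible $\theta$. For small $\varepsilon$ we then have $C_*\kappa(x)\sqrt\varepsilon<\delta$ for all $x\in D$. By (3), the first expression in the definition of the ULDP is at least $-\varepsilon\log2$. By (4), the second is at most $0$. It therefore suffices to bound $\kappa$ on $D$.

**(a)** Take $\theta=0$. Since $0=\Psi^0(-Jf(0))$, estimate (9) gives $\|\varphi_x^0\|\le C(1+|x|_\infty)$. Hence $\kappa(x)\le C(1+|x|_\infty)$.

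**(b)** Take $\theta=0$. Then $\kappa(x)\le\sup|\sigma|$.

**(c)** Let $\gamma=1/(m-1)$ and $b(t)=c\,t^{-\gamma}$. Then $b'=-\gamma c^{1-m}b^m$ and $b\ge cT^{-\gamma}$. Since $m>1$, we can choose $c$, independently of $x$, so large that on $(0,T]$

$$b>c_0\qquad\text{and}\qquad-\mu b^m+L(1+b)<b' .$$

Apply Lemma 3 to $v=\varphi_x^0$ and $k=f(v)$. Since $b(0+)=\infty$, we have $|v(t)|_\infty<b(t)$ for small $t$. Near a point where $|v(t_0,a_0)|=|v(t_0)|_\infty=b(t_0)$,

$$k(t,a)\operatorname{sgn}v(t,a)\le-\mu|v(t,a)|^m+L\big(1+|v(t)|_\infty\big).$$

The right side is continuous, and its value at $(t_0,a_0)$ is less than $b'(t_0)$. Hence $|\varphi_x^0(t)|_\infty\le c\,t^{-\gamma}$ for every $x\in E$.

Take $\theta=\nu\gamma$, which is less than $(1-\eta)/2$ by hypothesis. Then $\kappa(x)\le L(T^\gamma+c)^\nu$ for every $x\in E$. ∎

**Remark.** The bound in (a) gives more than was claimed. Under (H1)–(H3) alone, both large deviation estimates hold uniformly over balls of initial data of radius $o(\varepsilon^{-1/2})$.
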